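\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Points of Continuity of the Maximal Operator on BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the points of continuity of the uncentered Hardy-Littlewood maximal operator on $BMO(\rn)$, on $bmo(\rn)$, and on $BMO$ of a cube with its Banach space norm. In each case they form a nowhere dense set, and in the last two cases they include every function of vanishing mean oscillation. We also characterize the $BMO$ functions whose maximal function is in $VMO$.
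\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega$ be either $\rn$ or the unit cube $Q_0=[0,1]^n$. All functions in this paper are real-valued, and all cubes are closed, axis-parallel and contained in $\Omega$. We write $l(Q)$ for the side length of $Q$ and $f_Q=\fint_Qf$ for the mean of $f$ on $Q$, and we put
\[
O(f,Q):=\fint_Q|f-f_Q|,\qquad \|f\|_*:=\sup_QO(f,Q),\qquad Mf(x):=\sup_{Q\ni x}|f|_Q .
\]
The space $BMO(\Omega)$ of John and Nirenberg \cite{JN} is defined by the condition $\|f\|_*<\infty$. Sarason's subspace $VMO(\Omega)$ \cite{Sa} consists of those $f$ for which $O(f,Q)\to0$ uniformly as $l(Q)\to0$. By a theorem of Bennett, DeVore and Sharpley \cite{BDS}, the uncentered Hardy-Littlewood maximal operator $M$ satisfies $\|Mf\|_*\le C(n)\|f\|_*$ on the linear space
\[
\D(\Omega):=\{f\in BMO(\Omega): Mf\not\equiv\infty\}.
\]

Shaabani \cite{Sh} discovered that this bounded operator is not continuous. His Theorem 2.1 states that $M$ is discontinuous in $BMO(\R)$ at every $f$ with $0\le f\le\chi_{[0,1]}$ and $\int f>\log2$, and he lifts these examples to $\rn$. He also proved that $Mf\in VMO(\rn)$ for $f\in \D(\rn)\cap VMO(\rn)$. Gibara and Kline \cite{GK} extended the latter theorem to a class of metric measure spaces. They also gave simpler examples of discontinuity for the seminorm $\|\cdot\|_*$, including examples in $VMO$, using the fact that adding a constant to $f$ can change $Mf$ by a nonconstant function. These results concern particular functions, and they lead to the following question.

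\begin{question}\label{q1}
At exactly which $f\in\D(\rn)$ is $M$ continuous?
\end{question}

The answer involves a relaxed mean oscillation, in which the number $f_Q$ is replaced by an interval formed from the means over larger cubes. For $Q\subset P$ let $d(Q,P):=\log\frac{l(P)}{l(Q)}$, and for $f\in\D(\Omega)$ and $\eps>0$ let
\begin{gather*}
a_\eps(f,Q):=\inf_{P\supset Q}\big(f_P+\eps d(Q,P)\big),\qquad
b_\eps(f,Q):=\sup_{P\supset Q}\big(f_P-\eps d(Q,P)\big),\\
O_\eps(f,Q):=\fint_Q\dist\big(f(x),[a_\eps(f,Q),b_\eps(f,Q)]\big)\,dx .
\end{gather*}
The interval contains $f_Q$ and grows as $\eps$ decreases. Hence $O_\eps(f,Q)\le O(f,Q)$, and $O_\eps(f,Q)$ is nondecreasing in $\eps$. In Section 2 we show that $M$ is continuous at $f$ if and only if $\sup_QO_\eps(f,Q)\to0$ as $\eps\to0$. In particular, $M$ is discontinuous at every $f$ for which $Mf$ is not constant. We also answer Question \ref{q1} when the additive constant is controlled, and we find the necessary and sufficient condition for $Mf\in VMO$.\\

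The perturbations in \cite{Sh} have means bounded away from zero on very long intervals. Both this mechanism and the addition of constants are excluded in the Banach space $bmo(\Omega)$, whose norm is
\[
\|f\|_{bmo}:=\|f\|_*+\sup_{l(Q)\ge1}|f|_Q .
\]
For $\Omega=\rn$ this is Goldberg's space \cite{Go}. For $\Omega=Q_0$ it is $BMO(Q_0)$ with the norm $\|f\|_*+\|f\|_{L^1}$.

\begin{question}
Is $M$ continuous on $bmo(\Omega)$? If not, what are its points of continuity, and how large is the set that they form?
\end{question}

In Section 3 we characterize these points, with no further assumption on $f$. They include all functions of vanishing mean oscillation, in contrast with the situation on $BMO(\rn)$. In Section 4 we show that they nevertheless form a nowhere dense set, and we work out some examples. For instance, on $bmo(\R^2)$ the operator $M$ is continuous at the indicator of a square precisely when the square is axis-parallel.\\

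Several of our tools come from earlier work. The splitting of $M$ into a local and a nonlocal part goes back to \cite{BDS}, and Lemma \ref{nonlocal} is a version of the estimate for the nonlocal part in \cite[Section 3]{Sh}. The idea of perturbing $f$ by a slowly growing logarithm is also taken from \cite{Sh}. To pass from information on $Mf$ back to information on $f$ we use a theorem of Solyanik \cite{So}. There are results in a similar spirit for other nonlinear maps. Almgren and Lieb \cite{AL} found the points of continuity of the symmetric rearrangement on Sobolev spaces, and continuity at points of $VMO$ has been studied for compositions \cite{BN,BLS} and for the decreasing rearrangement \cite{BDG}.\\

We close the introduction with notation and standard facts. We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on $n$ unless we say otherwise, and $t_+=\max\{t,0\}$. Two intersecting cubes $Q,P$ lie in a cube of side at most $l(Q)+l(P)$. For $R\ge1$ we fix a cube $Q^R$, of side at most $(2R+1)l(Q)$, which contains every cube of side at most $Rl(Q)$ that meets $Q$. The John-Nirenberg inequality gives
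\begin{equation}\label{jn}
\Big(\fint_Q|h-h_Q|^4\Big)^{1/4}\lesssim\|h\|_*,\qquad
\fint_Q\big(|h-h_Q|-K\big)_+\lesssim\frac{\|h\|_*^2}{K}\quad(K>0),
\end{equation}
and there is $C_0=C_0(n)\ge1$ such that
\begin{equation}\label{log}
|h_Q-h_P|\le C_0\big(1+d(Q,P)\big)\|h\|_*,\qquad Q\subset P.
\end{equation}
We use without comment that $|h_Q|\le|h|_Q\le|h_Q|+\|h\|_*$ and that $O(h,Q)\le2\fint_Q|h-c|$ for every constant $c$. Consequently, composition with a $\lambda$-Lipschitz function multiplies $\|\cdot\|_*$ by at most $2\lambda$.

\section{Points of continuity of $M$ on $BMO(\rn)$}

Let $f\in\D(\rn)$. We say that $M$ is \emph{continuous at $f$ for the seminorm} if $\|M(f+g_k)-Mf\|_*\to0$ whenever $g_k\in\D(\rn)$ and $\|g_k\|_*\to0$. We say that it is \emph{continuous at $f$ for the norm} if the same conclusion holds whenever $\|g_k\|_*+|(g_k)_{Q_0}|\to0$. We write $Q\to\infty$ for $l(Q)+l(Q)^{-1}+|z_Q|\to\infty$, where $z_Q$ is the center of $Q$.

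\begin{theorem}\label{global}
Let $f\in\D(\rn)$.
\begin{enumerate}[(a)]
\item There are nonnegative, compactly supported Lipschitz functions $g_k$, independent of $f$, such that $g_k(x)=0$ for $|x|\le e^k$, $\|g_k\|_*\to0$, and
\[
\varliminf_{k\to\infty}\|M(f+g_k)-Mf\|_*\ge\|Mf\|_* .
\]
\item $M$ is continuous at $f$ for the seminorm if and only if
\begin{equation}\label{condsemi}
\lim_{\eps\to0}\,\sup_QO_\eps(f,Q)=0.
\end{equation}
\item $M$ is continuous at $f$ for the norm if and only if $Mf$ is constant and
\begin{equation}\label{condnorm}
\lim_{\eps\to0}\,\varlimsup_{Q\to\infty}O_\eps(f,Q)=0.
\end{equation}
\end{enumerate}
\end{theorem}

The proof rests on five lemmas. They hold for both choices of $\Omega$ and will be used again in Section 3. For $h\in\D(\Omega)$ define
\[
m(h,Q):=\sup_{P\supset Q}|h|_P,\qquad E(h,Q):=\fint_Q\big(|h|-m(h,Q)\big)_+ .
\]
We have $m(h,Q)\le Mh$ on $Q$, so $m(h,Q)$ is finite, and it does not increase when $Q$ is enlarged. Also $E(h,Q)\le O(h,Q)$, and by \eqref{jn},
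\begin{equation}\label{flood}
E(h,Q)\lesssim K^{-1}\|h\|_*^2\qquad\text{if } m(h,Q)\ge|h|_Q+K,\quad K>0 .
\end{equation}
The first three lemmas show that $Mh$ is almost constant near a cube exactly when $E(h,\cdot)$ is small there.

\begin{lemma}\label{nonlocal}
Let $h\in\D(\Omega)$ and $R\ge1$. If a cube $S$ meets $Q$ and $l(S)>Rl(Q)$, then
\[
|h|_S\le m(h,Q)+C_1R^{-1/2}\|h\|_*,\qquad C_1=C_1(n).
\]
\end{lemma}

\begin{proof}
Take $P\supset S\cup Q$ with $l(P)\le l(S)+l(Q)$. Then $|P|\lesssim|S|$ and $|P\setminus S|\lesssim|S|/R$. By the Cauchy-Schwarz inequality and \eqref{jn},
\[
|h|_S-|h|_P=-\frac1{|S|}\int_{P\setminus S}\big(|h|-|h|_P\big)\lesssim R^{-1/2}\|h\|_* .
\]
Since $|h|_P\le m(h,Q)$, the lemma follows.
\end{proof}

\begin{lemma}\label{upper}
If $h\in\D(\Omega)$, $\|h\|_*\le B$ and $R\ge1$, then for every cube $Q$,
\[
O(Mh,Q)\le2\fint_Q\big(Mh-m(h,Q)\big)\lesssim BR^{-1/2}+R^{n/2}B^{2/3}E(h,Q^R)^{1/3}.
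\]
\end{lemma}

\begin{proof}
The first inequality holds because $Mh\ge m(h,Q)$ on $Q$. Let $P=Q^R$ and $v=(|h|-m(h,P))_+\chi_P$. On $P$ we have $|h|\le m(h,Q)+v$, so Lemma \ref{nonlocal} gives
\[
Mh\le m(h,Q)+Mv+C_1BR^{-1/2}\qquad\text{on }Q.
\]
By the $L^2$ bound for $M$ and H\"older's inequality,
\[
\fint_QMv\lesssim R^{n/2}\Big(\fint_Pv^2\Big)^{1/2}\le R^{n/2}\Big(\fint_Pv\Big)^{1/3}\Big(\fint_Pv^4\Big)^{1/6}.
\]
As $v\le|h-h_P|$, the last factor is $\lesssim B^{2/3}$ by \eqref{jn}.
\end{proof}

For the converse we need Solyanik's theorem \cite{So} (see also \cite{HP}). It states that there is a function $\kappa$ on $(0,1)$, depending only on $n$, such that $\kappa(t)\to0$ as $t\to0$ and
\begin{equation}\label{soly}
\big|\{M\chi_A>1-t\}\setminus A\big|\le\kappa(t)|A|
\end{equation}
for every set $A\subset\rn$ of finite measure. The inequality remains true when $M$ is restricted to subcubes of $Q_0$.

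\begin{lemma}\label{lower}
Given $B,\eta>0$, there are $R\ge1$ and $\theta>0$, depending only on $n,B,\eta$, with the following property. If $h\in\D(\Omega)$, $\|h\|_*\le B$ and $O(Mh,Q^R)\le\theta$, then $E(h,Q)\le\eta$.
\end{lemma}

\begin{proof}
Fix $R$ with $C_1BR^{-1/2}\le\eta/4$, and let $N=(2R+1)^n$. Put
\[
P=Q^R,\quad u=|h|,\quad \mu=(Mh)_P,\quad v=(u-\mu)_+\chi_P,\quad w=(\mu-u)_+ .
\]
Since $u\le Mh$ almost everywhere,
\begin{equation}\label{vsmall}
\int v\le\int_P|Mh-\mu|\le\theta N|Q|.
\end{equation}
We require $\theta N\le\eta/2$. If $m(h,Q)\ge\mu-\eta/2$, then $E(h,Q)\le\eta/2+v_Q\le\eta$. So we assume $m(h,Q)<\mu-\eta/2$ and show that this is impossible for small $\theta$.

Let $F=\{y\in P:u(y)<\mu-\eta/4\}$ and $\rho=|Q\cap F|/|Q|$. On $Q\setminus F$ we have $u-u_Q>\eta/4$. Since $u-u_Q$ has mean zero on $Q$,
\[
(1-\rho)\frac\eta4\le\frac1{|Q|}\int_{Q\cap F}|u-u_Q|\lesssim\rho^{1/2}B .
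\]
Hence $\rho\ge\rho_0$ for some $\rho_0=\rho_0(n,B,\eta)>0$.

Next let $0<t<1$, $\tau=t\eta/8$ and
\[
G=\{x\in Q: Mh(x)>\mu-\tau,\ Mv(x)\le\tau\}.
\]
By \eqref{vsmall}, Chebyshev's inequality and the weak type $(1,1)$ bound, $|Q\setminus G|\lesssim\theta N|Q|/\tau$. Each $x\in G$ lies in a cube $S$ with $u_S>\mu-\tau>m(h,Q)+\eta/4$. Lemma \ref{nonlocal} forces $l(S)\le Rl(Q)$, so $S\subset P$. Therefore
\[
\frac\eta4\,\frac{|S\cap F|}{|S|}\le w_S=v_S+\mu-u_S<2\tau=\frac{t\eta}4,
\]
which shows that $M\chi_{P\setminus F}(x)>1-t$. Applying \eqref{soly} to $A=P\setminus F$, we get $|G\cap F|\le\kappa(t)N|Q|$. Thus
\[
\rho\le N\kappa(t)+CN\theta/\tau .
\]
If we choose first $t$ and then $\theta$ small enough, the right side is less than $\rho_0$, a contradiction.
\end{proof}

One consequence of Lemma \ref{lower} is that, for $f\in\D(\Omega)$,
\begin{equation}\label{constant}
Mf\text{ is constant a.e.}\iff f\in L^\infty\text{ and }m(f,Q)=\|f\|_{L^\infty}\text{ for all }Q .
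\end{equation}
Indeed, if $Mf$ is constant, then $E(f,P)=0$ for all $P$. Hence $|f|\le m(f,P)\le m(f,Q)$ almost everywhere on each $P\supset Q$. The converse follows from $m(f,Q)\le Mf\le\|f\|_{L^\infty}$ on $Q$.

The next lemma explains the role of $O_\eps$: it controls $E$ for all small perturbations at once.

\begin{lemma}\label{stable}
If $f,g\in\D(\Omega)$ and $C_0\|g\|_*\le\eps$, then $E(f+g,Q)\le O_\eps(f,Q)+2\eps$ for every $Q$.
\end{lemma}

\begin{proof}
Write $m=m(f+g,Q)$. For $P\supset Q$, \eqref{log} gives
\[
f_P-\eps d(Q,P)+g_Q\le f_P+g_P+\eps\le m+\eps .
\]
So $b_\eps(f,Q)+g_Q\le m+\eps$, and similarly $a_\eps(f,Q)+g_Q\ge-m-\eps$. It follows that
\[
|f+g|\le m+\eps+\dist\big(f,[a_\eps(f,Q),b_\eps(f,Q)]\big)+|g-g_Q| .
\]
Now subtract $m$, take positive parts and average over $Q$.
\end{proof}

The perturbations that we construct in Sections 2 and 3 are built from the following functions.

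\begin{lemma}\label{test}
Let $\gamma:\R\to\R$ be $\lambda$-Lipschitz, $z\in\Omega$, and $g(x)=\gamma(\log|x-z|)$. Then $\|g\|_*\lesssim\lambda$, and
\[
\fint_P\big|g-\gamma(\log l(P))\big|\lesssim\lambda\qquad\text{for every cube }P\ni z .
\]
\end{lemma}

\begin{proof}
The first claim holds because $\log|x|\in BMO(\rn)$. The second holds because, by scaling, $\fint_P\big|\log(|x-z|/l(P))\big|\,dx\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
\emph{Part (a).} Let
\[
g_k(x)=k^{-1/2}\big(k-\big|\log|x|-2k\big|\big)_+ ,
\]
and let $P_k$ be the cube with center $0$ and side $e^{2k}$. By Lemma \ref{test}, $\|g_k\|_*\lesssim k^{-1/2}$ and $(g_k)_{P_k}\ge\sqrt k-C$. Fix $Q$ and $R$. For large $k$ we have $Q^R\subset P_k$ and $g_k=0$ on $Q^R$, and
\[
m(f+g_k,Q^R)\ge\sqrt k-C-m(f,Q^R)\longrightarrow\infty .
\]
So $E(f+g_k,Q^R)\to0$. Since $R$ is arbitrary, Lemma \ref{upper} gives $O(M(f+g_k),Q)\to0$. Therefore $\varliminf\|M(f+g_k)-Mf\|_*\ge O(Mf,Q)$ for every $Q$, which proves (a).\\

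\emph{Sufficiency in (b).} By \eqref{condsemi} and Lemma \ref{stable}, $\sup_QE(f+g_k,Q)\to0$ whenever $\|g_k\|_*\to0$. Lemma \ref{upper} then gives $\|M(f+g_k)\|_*\to0$. The choice $g_k=0$ shows that $\|Mf\|_*=0$, and continuity follows.\\

\emph{Sufficiency in (c).} Let $\|g_k\|_*+|(g_k)_{Q_0}|\to0$. By \eqref{log}, $g_k\to0$ in $L^1_{loc}$. Since $Mf$ is constant, by Lemma \ref{upper} it is enough to show that $\sup_QE(f+g_k,Q)\to0$.

Suppose instead that $E(f+g_k,Q_k)\ge\eta>0$ along a subsequence. By Lemma \ref{stable} and \eqref{condnorm}, no subsequence of these cubes tends to $\infty$. So they lie in a fixed cube, and their sides are bounded below. By \eqref{constant} there is a cube $P$ containing all of them with $|f|_P>\|f\|_{L^\infty}-\eta/2$. Then
\[
E(f+g_k,Q_k)\le\frac\eta2+|g_k|_P+|g_k|_{Q_k}\longrightarrow\frac\eta2,
\]
a contradiction.\\

\emph{Necessity in (b) and (c).} By (a), either kind of continuity implies that $Mf$ is constant, so $L:=\|f\|_{L^\infty}<\infty$. Suppose that \eqref{condsemi}, respectively \eqref{condnorm}, fails. Then there are $c>0$, $\eps_k\to0$ and cubes $Q_k$ with $O_{\eps_k}(f,Q_k)\ge2c$, and in case (c) we can take $Q_k\to\infty$. Passing to a subsequence and replacing $f$ by $-f$ if necessary, we may assume
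\begin{equation}\label{excess}
\fint_{Q_k}(f-b_k)_+\ge c,\qquad b_k:=b_{\eps_k}(f,Q_k)\ge-L .
\end{equation}
In particular $L>0$. Let $z_k$ and $l_k$ be the center and side of $Q_k$. Take any $\lambda_k\ge\eps_k$ with $\lambda_k\to0$, and set
\[
g_k(x)=\Big(3L-\lambda_k\log^+\frac{|x-z_k|}{l_k}\Big)_+,\qquad y_k(P)=\big(3L-\lambda_kd(Q_k,P)\big)_+ .
\]
Lemma \ref{test} gives
\begin{equation}\label{profile}
\|g_k\|_*\to0,\qquad\sup_{P\supset Q_k}\fint_P|g_k-y_k(P)|\to0 .
\end{equation}

Let $P\supset Q_k$. If $y_k(P)\ge L$, then $f+y_k(P)\ge0$, and
\[
|f+y_k(P)|_P=f_P+3L-\lambda_kd(Q_k,P)\le b_k+3L .
\]
If $y_k(P)<L$, then $|f+y_k(P)|_P\le2L\le b_k+3L$. Hence \eqref{profile} implies
\[
m(f+g_k,Q_k)\le b_k+3L+o(1).
\]
Since $y_k(Q_k)=3L$, \eqref{excess} and \eqref{profile} now give $E(f+g_k,Q_k)\ge c-o(1)$. By Lemma \ref{lower}, $\|M(f+g_k)-Mf\|_*=\|M(f+g_k)\|_*$ does not tend to zero. This proves (b).

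For (c) we must also arrange that $(g_k)_{Q_0}\to0$ while keeping \eqref{profile}. The function $g_k$ is bounded by $3L$ and supported in the ball with center $z_k$ and radius $l_kr_k$, where $r_k=e^{3L/\lambda_k}$. By the choice of $\lambda_k$ we can make $r_k$ tend to infinity as slowly as we wish. After passing to a subsequence, there are three cases.
\begin{enumerate}[(i)]
\item If $l_k\to0$, make $l_kr_k\to0$. Then $\int g_k\to0$.
\item If $l_k$ is bounded and $|z_k|\to\infty$, make $l_kr_k=o(|z_k|)$. Then $g_k=0$ on $Q_0$ for large $k$.
\item If $l_k\to\infty$, make $r_k=o(l_k)$ and replace $g_k$ by $\min\{g_k,\lambda_k\log^+|x|\}$. The new function has seminorm and mean on $Q_0$ at most $C\lambda_k$. It differs from $g_k$ by at most $3L$, and only where $|x|\le r_k$. So \eqref{profile} still holds.
\end{enumerate}
This proves (c).
\end{proof}

\begin{remark}
The perturbations used above are bounded, so the characterizations do not change if $M$ is restricted to $L^\infty$, as in \cite[Question 1.1]{Sh}. In (a) we have $M(f+g_k)\to\infty$ locally uniformly. Thus there would be no points of continuity at all if we also required the means of $M(f+g_k)$ on $Q_0$ to converge.
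\end{remark}

The next corollary contains \cite[Theorem 2.1]{Sh}.

\begin{corollary}\label{lp}
For the seminorm as well as for the norm, $M$ is discontinuous at every unbounded $f\in\D(\rn)$ and at every nonzero $f\in BMO(\rn)\cap L^p(\rn)$, $1\le p<\infty$.
\end{corollary}

\begin{proof}
In the second case $m(f,Q)\le|Q|^{-1/p}\|f\|_{L^p}$. So in both cases $Mf$ is not constant, by \eqref{constant}, and Theorem \ref{global}(a) applies.
\end{proof}

Since $E(f,Q)\le O(f,Q)$, the following is an exact form of \cite[Theorem 3.1]{Sh}.

\begin{corollary}\label{vmo}
Let $f\in\D(\Omega)$. Then $Mf\in VMO(\Omega)$ if and only if $E(f,Q)\to0$ uniformly as $l(Q)\to0$.
\end{corollary}

\begin{proof}
Necessity follows from Lemma \ref{lower}. For sufficiency, let $l(Q)\to0$ and then $R\to\infty$ in Lemma \ref{upper}.
\end{proof}

\section{Points of continuity of $M$ on $bmo(\rn)$ and on a cube}

Put $T(Q):=\log^+\frac1{l(Q)}$. If $g\in bmo(\Omega)$, the means of $|g|$ on large cubes are bounded, so $g\in\D(\Omega)$. By \eqref{log} and Lemma \ref{upper} with $R=1$,
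\begin{equation}\label{growth}
|g|_Q\le m(g,Q)\le\fint_QMg\lesssim\big(1+T(Q)\big)\|g\|_{bmo}.
\end{equation}
In particular, $M$ maps $bmo(\Omega)$ boundedly to itself.

Here only some of the cubes matter. We call $Q$ \emph{$\eps$-critical} for $f$ if the following two conditions hold:
\begin{enumerate}
\item[(C1)] $m(f,Q)\le|f|_Q+\eps T(Q)$;
\item[(C2)] there is $P\supset Q$ with $l(P)\le1$, $d(Q,P)\ge1/\eps$ and $|f|_P\ge|f|_Q-\eps d(Q,P)$.
\end{enumerate}
Informally, (C1) fails when a larger cube beats $Q$ by a margin that no small perturbation can undo, and (C2) fails when $Q$ beats all much larger cubes by such a margin. An $\eps$-critical cube has $T(Q)\ge1/\eps$, and it is $\eps'$-critical for every $\eps'>\eps$. Hence
\[
J_\eps(f):=\sup\{O_\eps(f,Q): Q\text{ is $\eps$-critical for }f\}\qquad(\sup\emptyset:=0)
\]
is nondecreasing in $\eps$.

\begin{theorem}\label{local}
The map $M:bmo(\Omega)\to bmo(\Omega)$ is continuous at $f$ if and only if
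\[
\lim_{\eps\to0}J_\eps(f)=0 .
\]
\end{theorem}

In the rest of this section, constants and the meaning of ``small $\eps$'' may depend on $\|f\|_{bmo}$ as well as on $n$. We first show that on a small cube where (C2) fails, a perturbation changes $Mf$ essentially by a constant.

\begin{lemma}\label{steep}
Let $f\in bmo(\Omega)$, let $\eps$ be small, and let $\|g\|_{bmo}\le\eps^4$. If $T(Q)\ge\eps^{-2}$ and $Q$ does not satisfy \textup{(C2)}, then
\[
O\big(M(f+g)-Mf,Q\big)\lesssim\eps .
\]
\end{lemma}

\begin{proof}
Write $T=T(Q)$. The failure of (C2) for a unit cube $P\supset Q$ gives $|f|_Q>\eps T\ge1/\eps$. By \eqref{growth}, $|g_Q|\lesssim\eps^4T$. So for small $\eps$,
\begin{equation}\label{sizes}
|f_Q|\ge\tfrac34\eps T,\qquad|g_Q|\le\tfrac14\eps T .
\end{equation}
Let $\sigma=\sgn f_Q$. At points where $|f-f_Q|\le\eps T/2$ we have $|f+g_Q|=|f|+\sigma g_Q$. At all other points the two sides differ by at most $2|g_Q|\lesssim\eps^3|f-f_Q|$. Thus, on all of $\Omega$,
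\begin{equation}\label{linear}
\big||f+g|-|f|-\sigma g_Q\big|\le w:=|g-g_Q|+C\eps^3|f-f_Q|,
\end{equation}
and $w_Q+\|w\|_*\lesssim\eps^3$.

Let $S$ be a cube meeting $Q$ with $l(S)=e^tl(Q)$, $t\ge0$. Take $P\supset S\cup Q$ with $l(P)\le2l(S)$. By \eqref{log},
\begin{equation}\label{ws}
w_S\lesssim\eps^3(1+t),\qquad|f|_S\le|f|_P+C .
\end{equation}
We claim that
\begin{equation}\label{remote}
|f|_S\le|f|_Q\quad\text{and}\quad|f+g|_S\le|f+g|_Q\qquad\text{if }t\ge\eps^{-2}.
\end{equation}
If $l(S)>1/2$, the left sides are $\lesssim1$ by \eqref{growth}, while the right sides are at least $1/(2\eps)$ by \eqref{sizes}. If $l(S)\le1/2$, then $l(P)\le1$ and $d(Q,P)\ge t\ge1/\eps$. The failure of (C2), together with \eqref{linear} and \eqref{ws}, then gives
\[
|f|_S-|f|_Q\le C-\eps t,\qquad|f+g|_S-|f+g|_Q\le C-\eps t+C\eps^3(1+t).
\]
Both bounds are negative for small $\eps$, since $\eps t\ge1/\eps$. This proves \eqref{remote}.

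Consequently, for $x\in Q$, the cubes with $t\ge\eps^{-2}$ can be omitted from the suprema defining $Mf(x)$ and $M(f+g)(x)$. A remaining cube $S\ni x$ satisfies $w_S\lesssim\eps$ if $l(S)\ge l(Q)$, by \eqref{ws}, and otherwise it lies in $Q^1$. So \eqref{linear} yields
\[
|M(f+g)-Mf-\sigma g_Q|\le C\eps+M(w\chi_{Q^1})\qquad\text{a.e. on }Q .
\]
By the $L^2$ bound for $M$, \eqref{jn} and \eqref{log}, the mean of the last term on $Q$ is $\lesssim\eps^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Sufficiency.} Fix $R\ge1$. Let $\eps$ be small and $\|g\|_{bmo}\le\eps^4$, and put $\Delta=M(f+g)-Mf$. Since $|\Delta|\le Mg$, \eqref{growth} gives $|\Delta|_Q\lesssim\eps^4$ when $l(Q)\ge1$. To estimate $\|\Delta\|_*$, take any cube $Q$ and let $P=Q^R$. One of the following cases occurs.
\begin{enumerate}[(i)]
\item $T(P)<\eps^{-2}$. Then $O(\Delta,P)\le2\fint_PMg\lesssim\eps$ by \eqref{growth}.
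\item $T(P)\ge\eps^{-2}$ and $P$ fails (C2). Then $O(\Delta,P)\lesssim\eps$ by Lemma \ref{steep}.
\item $T(P)\ge\eps^{-2}$ and $P$ fails (C1). Then for $h\in\{f,f+g\}$, by \eqref{growth},
\[
m(h,P)-|h|_P\ge\eps T(P)-2m(g,P)\ge\tfrac12\eps T(P)\ge\frac1{2\eps},
\]
so $E(h,P)\lesssim\eps$ by \eqref{flood}.
\item $P$ is $\eps$-critical. Then $E(h,P)\le J_\eps(f)+2\eps$ for $h\in\{f,f+g\}$, by Lemma \ref{stable}.
\end{enumerate}
In the first two cases $O(\Delta,Q)\lesssim R^nO(\Delta,P)\lesssim R^n\eps$. In the last two we apply Lemma \ref{upper} to $f$ and to $f+g$ separately. Altogether,
\[
\|\Delta\|_{bmo}\lesssim R^n\eps+R^{-1/2}+R^{n/2}\big(J_\eps(f)+\eps\big)^{1/3}.
\]
Letting $\eps\to0$ and then $R\to\infty$ proves continuity at $f$.\\

\emph{Necessity.} Suppose that $\lim_{\eps\to0}J_\eps(f)>0$. Replacing $f$ by $-f$ if necessary, we find $c>0$, a sequence $\eps_k\to0$ and $\eps_k$-critical cubes $Q_k$ such that
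\begin{equation}\label{excess2}
\fint_{Q_k}\big(f-b_{\eps_k}(f,Q_k)\big)_+\ge c .
\end{equation}
We drop the index $k$. All limits below refer to $k\to\infty$, and constants may depend on $c$ but not on $k$. Write $b=b_\eps(f,Q)$, $T=T(Q)$ and $\lambda=\sqrt\eps$. Since $\eps T\ge1$,
\[
\lambda T\to\infty,\qquad1+\eps T=o(\lambda T).
\]

We construct two perturbations, one for which the maximal function oscillates near $Q$ and one for which it does not. Both have the form
\[
g_\gamma(x)=\gamma\Big(\log^+\frac1{|x-z_Q|}\Big),
\]
where $\gamma$ is $4\lambda$-Lipschitz and $\gamma(0)=0$. Then $\int|g_\gamma|\lesssim\lambda$, and Lemma \ref{test} gives
\begin{equation}\label{profile2}
\|g_\gamma\|_{bmo}\lesssim\lambda,\qquad\fint_P\big|g_\gamma-\gamma(T(P))\big|\lesssim\lambda\quad\text{for all }P\supset Q .
\end{equation}

\emph{The first perturbation.} Let $g=g_\gamma$ with $\gamma(s)=\lambda\min\{s,T\}$. By \eqref{excess2} and \eqref{jn}, $b\le f_Q+C$. Testing the definition of $b$ with a unit cube gives $b\ge-C-\eps T$. Hence $f_Q\ge-C-\eps T$, and so $|f|_Q\le f_Q+o(\lambda T)$. Together with (C1) and $f_Q\le b$, this yields
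\begin{equation}\label{mb}
m(f,Q)\le b+o(\lambda T).
\end{equation}
We claim that, uniformly in $P\supset Q$,
\begin{equation}\label{claim}
|f+\lambda T(P)|_P\le b+\lambda T+o(1).
\end{equation}

Let $y=f_P+\lambda T(P)$, and note that $y\ge-m(f,Q)$. If $y<\lambda T/2$, then by \eqref{mb}, for large $k$,
\[
|f+\lambda T(P)|_P\le|y|+\|f\|_*\le\tfrac12\lambda T+m(f,Q)+\|f\|_*\le b+\lambda T .
\]
Suppose that $y\ge\lambda T/2$. For large $k$ this forces $l(P)<1$, because $|y|\le\|f\|_{bmo}$ otherwise. So $T(P)=T-d(Q,P)$, and since $\lambda\ge\eps$,
\[
y=f_P-\lambda d(Q,P)+\lambda T\le b+\lambda T .
\]
Moreover, by \eqref{jn},
\[
|f+\lambda T(P)|_P=y+2\fint_P(f_P-f-y)_+\le y+\frac C{\lambda T}.
\]
This proves \eqref{claim}.

By \eqref{profile2} and \eqref{claim}, $m(f+g,Q)\le b+\lambda T+o(1)$. Since $\fint_Q|g-\lambda T|\to0$, \eqref{excess2} gives $E(f+g,Q)\ge c-o(1)$. By Lemma \ref{lower} there are $R\ge1$ and $\theta>0$, independent of $k$, such that
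\begin{equation}\label{rough}
O\big(M(f+g),Q^R\big)>\theta\qquad\text{for large }k .
\end{equation}

\emph{The second perturbation.} We now find $\tilde g=g_\gamma$ such that $h=f+\tilde g$ satisfies
\begin{equation}\label{gap}
m(h,Q)-|h|_Q\to\infty .
\end{equation}

Suppose first that $|f_Q|\ge\lambda T$. Let $P$ be the cube in (C2) and $t=d(Q,P)$, so that $1/\eps\le t\le T$ and $T=T(P)+t$. Take
\[
\gamma(s)=-\lambda(\sgn f_Q)\min\{(s-T(P))_+,t\}.
\]
By \eqref{profile2} and (C2),
\[
|h|_Q\le|f_Q|-\lambda t+C,\qquad|h|_P\ge|f|_P-C\ge|f_Q|-\eps t-C .
\]
Thus $m(h,Q)-|h|_Q\ge(\lambda-\eps)/\eps-C$, which tends to infinity.

Suppose next that $|f_Q|<\lambda T$. Choose $S\supset Q$ with $T(S)=T/2$, and $\sigma\in\{-1,1\}$ with $\sigma f_S\ge0$. Take
\[
\gamma(s)=4\sigma\lambda\big(T/2-|s-T/2|\big)_+ .
\]
By \eqref{profile2}, $|h|_S\ge2\lambda T-C$ and $|h|_Q\le\lambda T+C$. So \eqref{gap} holds in this case too.

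Now fix $R'\ge1$ and let $Q'=(Q^R)^{R'}$. Every cube $P\supset Q$ lies, together with $Q'$, in a cube of side at most $C_{R,R'}\,l(P)$. Hence \eqref{log} gives
\[
m(h,Q')\ge m(h,Q)-C_{R,R'},\qquad|h|_{Q'}\le|h|_Q+C_{R,R'} .
\]
By \eqref{gap} and \eqref{flood}, $E(h,Q')\to0$. Since $R'$ is arbitrary, Lemma \ref{upper} shows that $O(Mh,Q^R)\to0$. Comparing this with \eqref{rough}, we obtain
\[
\|M(f+g)-M(f+\tilde g)\|_*\ge\theta-o(1).
\]
Both $g$ and $\tilde g$ tend to zero in $bmo(\Omega)$, so $M$ is not continuous at $f$.
\end{proof}

\begin{corollary}\label{simple}
Consider $M$ as a map from $bmo(\Omega)$ to itself.
\begin{enumerate}[(a)]
\item $M$ is continuous at every point of $bmo(\Omega)\cap VMO(\Omega)$, and it maps this subspace continuously to itself.
\item $M$ is continuous at $f\in L^\infty(\Omega)$ if and only if
\[
\lim_{\eps\to0}\,\varlimsup_{l(Q)\to0}O_\eps(f,Q)=0 .
\]
\end{enumerate}
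\end{corollary}

\begin{proof}
For $\eps\le\eps'$ we have
\[
J_\eps(f)\le\sup\{O_{\eps'}(f,Q):l(Q)\le e^{-1/\eps}\}.
\]
This proves sufficiency in (b). Together with $O_{\eps'}\le O$ and Corollary \ref{vmo}, it also proves (a). If $f$ is bounded, every cube with $\eps T(Q)\ge1+\|f\|_{L^\infty}$ is $\eps$-critical, as we see by taking a unit cube in (C2). This proves necessity in (b).
\end{proof}

\section{Generic discontinuity and examples}

The criteria above show that discontinuity is the typical behavior, even on a cube.

\begin{theorem}\label{generic}
Let $X$ be $bmo(\Omega)$, or $\D(\rn)$ with the seminorm or the norm. Then the points of continuity of $M$ form a nowhere dense subset of $X$.
\end{theorem}

\begin{proof}
Fix $f\in X$ and $\eta>0$, and let $x_0$ be a Lebesgue point of $f$ in the interior of $\Omega$. Let $S_j$ be the cube with center $x_0+(4^{-j},0,\dots,0)$ and side $4^{-j}$. For $j\ge j_0$ these cubes lie in $\Omega$. They are disjoint, and $O(f,S_j)\to0$. Put $r_j=e^{-j^2}$ and
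\[
p(x)=\sum_{j\ge j_0}\chi_{S_j}(x)\sgn\sin\frac{20\pi x_1}{r_j}.
\]
Then $|p|\le1$, so $f+\eta p$ is within distance $C\eta$ of $f$. Also $|p|=1$ almost everywhere on $S_j$, and $|p_P|\le1/10$ for cubes $P\subset S_j$ with $l(P)\ge r_j$. It is enough to show that $M$ is discontinuous at $F=f+\eta p+g$ whenever $g\in X$ and $\|g\|_*\le c_n\eta$, where $c_n>0$ is a small dimensional constant.

Let $u=f+g$ and $u_j=u_{S_j}$. For large $j$ we have $O(u,S_j)\le2c_n\eta$. If $c_n$ is small, the weak type $(1,1)$ bound provides a point $z_j$, in the cube concentric with $S_j$ and of half its side, such that
\[
M\big((u-u_j)\chi_{S_j}\big)(z_j)\le\eta/10 .
\]
Let $Q_j\subset S_j$ be the cube with center $z_j$ and side $r_j$. Then $\fint_{Q_j}|F-u_j|\ge9\eta/10$, and
\[
|F_P-u_j|\le\eta/5,\qquad|F|_P\le|u_j|+2\eta\qquad\text{for }Q_j\subset P\subset S_j .
\]

From now on constants may depend on $f,g,\eta$, but not on $j$. Fix a cube $K$ containing all the $S_j$. By \eqref{log}, $|u_j|\le Cj$. If $P\supset Q_j$ is not contained in $S_j$, then $l(P)\ge4^{-j-1}$. Comparing $P$ with a cube of side at most $l(P)+l(K)$ that contains $P\cup K$, we get
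\[
|F|_P\le m(F,K)+Cj\le C'j,\qquad d(Q_j,P)\ge j^2-Cj .
\]
So for each fixed $\eps>0$ and all large $j$,
\[
[a_\eps(F,Q_j),b_\eps(F,Q_j)]\subset[u_j-\eta/5,u_j+\eta/5],
\]
and hence $O_\eps(F,Q_j)\ge7\eta/10$. Since $l(Q_j)\to0$, both \eqref{condsemi} and \eqref{condnorm} fail for $F$.

Finally, $m(F,Q_j)\le Cj$ while $T(Q_j)=j^2$. So $Q_j$ is $\eps$-critical for large $j$, with a unit cube in (C2), and $J_\eps(F)\ge7\eta/10$. Theorems \ref{global} and \ref{local} complete the proof.
\end{proof}

The following examples show that continuity does not require vanishing mean oscillation, and that it depends on the geometry of the singularities.

\begin{example}\label{step}
Let $f=\chi_{[0,\infty)}$ on $\R$. If $0$ is not an interior point of the interval $Q$, then $O(f,Q)=0$. Otherwise, consider the two intervals of length $Rl(Q)$ that contain $Q$ and share an endpoint with it. The means of $f$ on them are within $1/R$ of $0$ and of $1$, respectively. Hence
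\[
O_\eps(f,Q)\le R^{-1}+\eps\log R\qquad\text{for all }R>1,
\]
and $M$ is continuous at $f$ for the seminorm.

The same computation applies to any step function with finitely many jumps, on intervals $Q$ that are short enough. Also $|O_\eps(f,Q)-O_\eps(\tilde f,Q)|\le2\|f-\tilde f\|_{L^\infty}$. So by Corollary \ref{simple}(b), $M$ is continuous on $bmo([0,1])$ at every uniform limit of step functions, and in particular at every function of bounded variation.

Next let $f=1-\chi_{[0,1]}$ on $\R$. Then $Mf\equiv1$. Condition \eqref{condnorm} holds, by the computation above for short intervals and by $O_\eps\le O$ for long or distant ones. On the other hand $a_\eps(f,[-1,2])=2/3$, so $O_\eps(f,[-1,2])\ge2/9$ for all $\eps$. Thus $M$ is continuous at $f$ for the norm but not for the seminorm.
\end{example}

\begin{example}
Let $A\subset\R^2$ be a square of arbitrary orientation. Then $M$ is continuous on $bmo(\R^2)$ at $\chi_A$ if and only if $A$ is axis-parallel.

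Suppose first that $A$ is axis-parallel, and fix $R>1$. Let $Q$ be a small cube which meets both $A$ and its complement. Extending each side of $Q$ into the corresponding side of $A$, we obtain a cube $P\supset Q$ of side $Rl(Q)$ in which $A$ has density at least $1-2/R$. Extending one side away from $A$ instead, we obtain such a cube in which $A$ has density at most $1/R$. So $O_\eps(\chi_A,Q)\le2/R+\eps\log R$, and Corollary \ref{simple}(b) gives continuity.

Now let $A$ be tilted, and let $z$ be one of its vertices. In each of the four coordinate quadrants at $z$ there is an open sector with vertex $z$ that is disjoint from $A$. Every cube $P\ni z$ contains a cube of side $l(P)/2$ with a vertex at $z$. Hence $|A\cap P|\le(1-c)|P|$, where $c>0$ depends only on the angle of $A$. For small cubes $Q$ centered at $z$ we get $b_\eps(\chi_A,Q)\le1-c$, and so $O_\eps(\chi_A,Q)\ge c/4$ for all $\eps$. Thus $M$ is discontinuous at $\chi_A$.
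\end{example}

\begin{example}
On $\Omega=[0,1]$ let
\[
A=\bigcup_{j\ge1}[4^{-j},2\cdot4^{-j}],\qquad f_\delta(x)=\chi_A(x)+\delta\log\frac1x .
\]
The density of $A$ in $[0,s]$ is at most $2/3$, with equality for $s=2\cdot4^{-j}$. So $O_\eps(f_0,[0,2\cdot4^{-j}])\ge2/9$ for all $\eps$ and $j$, and $M$ is discontinuous on $bmo([0,1])$ at $f_0$.

However, $M$ is continuous at $f_\delta$ for every $\delta>0$. To see this, fix $R\ge10$. If $\dist(0,Q)\le R^2l(Q)$, then
\[
(f_\delta)_Q-(f_\delta)_P\ge\delta\,d(Q,P)-C_{R,\delta}\qquad\text{for all }P\supset Q ,
\]
so $Q$ fails (C2) once $\eps$ is small in terms of $R$ and $\delta$. Suppose that $\dist(0,Q)>R^2l(Q)$. On the union of the intervals of length at most $Rl(Q)$ containing $Q$, the function $\chi_A$ has at most one jump and $\log\frac1x$ varies by at most $C/R$. As in Example \ref{step}, we obtain
\[
J_\eps(f_\delta)\le C(1+\delta)R^{-1}+\eps\log R
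\]
for small $\eps$, and Theorem \ref{local} applies. In particular, the set of points of continuity is not closed.

The same argument shows that $M$ is continuous at $f(x)=\log\frac1x$. For this function and $Q=[0,s]$ we have $b_\eps(f,Q)=f_Q$, so $O_\eps(f,Q)\ge1/e$ for all $\eps$ and $s$. Hence the restriction to critical cubes in Theorem \ref{local} cannot be dropped, and neither can the boundedness of $f$ in Corollary \ref{simple}(b).
\end{example}

\end{document}
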